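\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ninv}[1]{\|#1\|_{\mathrm{inv}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Invariant couplings without amenability]
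{On invariant couplings and Fokker-Planck equations without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider countably many interacting jump-diffusions with measurable, square integrable coefficients.
We prove that if the coefficients and a solution of the Fokker-Planck equation are symmetric under a group
of permutations of the sites, then this solution is the family of time marginals of a solution of the
martingale problem having the same symmetries. The group is arbitrary and no uniqueness is assumed.
We deduce necessary and sufficient conditions for two invariant random subsets of a countable group to
admit an invariant monotone coupling. Mester had shown that stochastic domination is not enough and
had asked for a condition that is. We also obtain, on every countable group, a Kantorovich-Rubinstein
formula for Ornstein's $\bar d$-distance and a Benamou-Brenier formula for the invariant Wasserstein distance.
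\end{abstract}

\maketitle

\section{Introduction}

We consider a countable set $V$ of sites and a group $\Gamma$ of permutations of $V$. It acts on
$E=\R^V$, endowed with the product topology, by $(\gamma x)_{\gamma v}=x_v$. We are also given a
$\Gamma$-invariant family $\cB$ of finite subsets of $V$, called blocks, such that each site lies in
finitely many blocks. One may think of the vertices and edges of a locally finite graph and of its
automorphisms. Each block is driven by its own noise, which leads to the operator
\begin{multline}\label{gen}
L_t\varphi(x)=\sum_{A\in\cB}\Big\{b^A(t,x)\cdot\nabla_A\varphi(x)
+\frac12\Tr\big(a^A(t,x)\nabla_A^2\varphi(x)\big)\\
+\int_{\R^A}\big[\varphi(x+z)-\varphi(x)-\ind_{\{|z|\le1\}}z\cdot\nabla_A\varphi(x)\big]K^A(t,x,dz)\Big\}.
\end{multline}
Here $\R^A$ is seen as a subspace of $E$ and $\nabla_A=(\partial_v)_{v\in A}$. The vector $b^A$, the
nonnegative symmetric matrix $a^A$ and the measure $K^A$ on $\R^A\setminus\{0\}$ depend measurably on
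$t\in[0,T]$ and on the whole configuration $x$. The Fokker-Planck equation is
\begin{equation}\label{PDE}
\partial_tf_t=L_t^*f_t.
\end{equation}

A function on $E$ is \emph{local} if it depends on finitely many coordinates. We call $\cD$ the space of
local $C^\infty$ functions which are bounded together with each of their derivatives. We write
$f(\varphi)=\int\varphi\,df$ and, all norms being Euclidean,
\[
\kappa_A(t,x)=|b^A(t,x)|+|a^A(t,x)|+\int_{\R^A}(1\land|z|^2)K^A(t,x,dz).
\]
The word \emph{invariant} always refers to $\Gamma$, which acts diagonally on pairs and on paths.

\subsection{Main results}

\begin{defi}
A measurable family $(f_t)_{t\in[0,T]}$ of probability measures on $E$ is a weak solution to \eqref{PDE}
if each $\kappa_A$ belongs to $L^1(f_t(dx)dt)$ and if
$f_t(\varphi)=f_0(\varphi)+\int_0^tf_s(L_s\varphi)ds$ for all $\varphi\in\cD$ and $t\in[0,T]$.
\end{defi}

Our hypotheses bear on the coefficients and on the solution together.

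\begin{assu}\label{assu}
(i) Each $f_t$ is invariant.

(ii) For all $\gamma\in\Gamma$ and $A\in\cB$, for $f_t(dx)dt$-a.e. $(t,x)$, the triple
$(b^{\gamma A},a^{\gamma A},K^{\gamma A})(t,\gamma x)$ is the image of $(b^A,a^A,K^A)(t,x)$ under the
relabeling $\gamma:\R^A\to\R^{\gamma A}$.

(iii) For all $A\in\cB$, $\int_0^T\|\kappa_A(t,\cdot)\|_{L^2(f_t)}dt<\infty$.
\end{assu}

\begin{thm}\label{main}
Let $(f_t)_{t\in[0,T]}$ be a weak solution to \eqref{PDE} and suppose Assumption \ref{assu}.
There is a c\`adl\`ag $E$-valued process $(X_t)_{t\in[0,T]}$ such that

(i) $X_t$ has law $f_t$ for all $t\in[0,T]$,

(ii) $\varphi(X_t)-\int_0^tL_s\varphi(X_s)ds$ is a martingale in the filtration of $X$ for all $\varphi\in\cD$,

(iii) $(\gamma X_t)_{t\in[0,T]}$ has the same law as $(X_t)_{t\in[0,T]}$ for all $\gamma\in\Gamma$.
\end{thm}

The novelty is (iii), and we use it to build couplings. Let $\Sigma\subset\R$ be a finite alphabet.
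For $x\in\Sigma^V$, we denote by $x^{v,\sigma}$ the configuration obtained by replacing $x_v$ by $\sigma$.

\begin{defi}\label{flow}
An invariant flow from $f_0$ to $f_1$ consists of a measurable family $(f_t)_{t\in[0,1]}$ of invariant
probability measures on $\Sigma^V$ and of measurable rates $c_{v,\sigma}(t,x)\ge0$ such that
$c_{\gamma v,\sigma}(t,\gamma x)=c_{v,\sigma}(t,x)$ for $f_t(dx)dt$-a.e. $(t,x)$,
$\int_0^1\|c_{v,\sigma}(t,\cdot)\|_{L^2(f_t)}dt<\infty$ and, for all local $\varphi$ and all $t$,
\begin{equation}\label{spin}
f_t(\varphi)=f_0(\varphi)+\int_0^t\int\sum_{v\in V}\sum_{\sigma\in\Sigma}
c_{v,\sigma}(s,x)[\varphi(x^{v,\sigma})-\varphi(x)]f_s(dx)ds.
\end{equation}
It is a birth flow if $\Sigma=\{0,1\}$ and $c_{v,0}=0$ for all $v$.
\end{defi}

We write $V=\Gamma$ when $\Gamma$ is a countable group acting on itself by left multiplication, and we
then call $o$ its identity. In this case, for $\varphi$ and $g$ local on $\Sigma^\Gamma$, we set
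\[
D_\sigma\varphi(x)=\sum_{\gamma\in\Gamma}[\varphi(\gamma x^{o,\sigma})-\varphi(\gamma x)],\qquad
\ninv{g}=\sup_m\|g\|_{L^2(m)},
\]
the supremum being over all invariant probability measures on $\Sigma^\Gamma$. The sum is finite.
It is the variation of the formal Hamiltonian $\sum_\gamma\varphi\circ\gamma$ when the spin at $o$ is set to $\sigma$.

\begin{thm}\label{mono}
For $\mu,\nu$ two invariant probability measures on $\{0,1\}^V$, the following are equivalent.

(a) There is an invariant coupling $(X,Y)$ of $\mu$ and $\nu$ with $X\le Y$ a.s.

(b) There is an invariant birth flow from $\mu$ to $\nu$.

If $V=\Gamma$, they are also equivalent to

(c) $\mu(\varphi)\le\nu(\varphi)+2\ninv{(D_1\varphi)_-}$ for every local $\varphi$.
\end{thm}

We call \emph{cost} any $d:\Sigma\times\Sigma\to\R_+$ which vanishes on the diagonal and satisfies the
triangle inequality. It need not be symmetric. When $V=\Gamma$, we denote by $\cT(\mu,\nu)$ the minimum of
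$\E[d(X_o,Y_o)]$ over all invariant couplings $(X,Y)$ of $\mu$ and $\nu$. This is Ornstein's
$\bar d$-distance if $d(\sigma,\sigma')=\ind_{\{\sigma\ne\sigma'\}}$.

\begin{thm}\label{KR}
Let $V=\Gamma$ be any countable group and let $d$ be a cost. For all invariant probability measures
$\mu,\nu$ on $\Sigma^\Gamma$,
\[
\cT(\mu,\nu)=\sup_{\varphi\ \mathrm{local}}\big\{\nu(\varphi)-\mu(\varphi)-2\ninv{\Delta\varphi}\big\},
\quad\text{where}\quad\Delta\varphi(x)=\max_{\sigma\in\Sigma}\,[D_\sigma\varphi(x)-d(x_o,\sigma)]\ge0.
\]
\end{thm}

Here are two further consequences.

\begin{cor}\label{BB}
Assume that $\Gamma$ is transitive and fix $o\in V$. For $\mu,\nu$ two invariant probability measures on
$\R^V$ under which $x_o$ is square integrable,
\[
\inf\E[|X_o-Y_o|^2]=\inf\int_0^1\int|b^{\{o\}}(t,x)|^2f_t(dx)dt.
\]
On the left, $(X,Y)$ is an invariant coupling of $\mu$ and $\nu$. On the right, $(f_t)_{t\in[0,1]}$ is a
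weak solution to $\partial_tf_t+\sum_v\partial_v(b^{\{v\}}f_t)=0$ satisfying Assumption \ref{assu},
with $f_0=\mu$ and $f_1=\nu$.
\end{cor}

\begin{cor}\label{RS}
Let $Y$ be an invariant random element of $\{0,1\}^V$ with $\PP(Y_v=1\,|\,Y_u,u\ne v)\ge p$ a.s. for all $v$.
There is an invariant coupling of $Y$ with a Bernoulli$(p)$ percolation $X\le Y$.
\end{cor}

\subsection{Motivation}

By Strassen's theorem \cite{St}, a monotone coupling of $\mu$ and $\nu$ exists if and only if
$\mu(\varphi)\le\nu(\varphi)$ for all increasing local $\varphi$. If $\mu$ and $\nu$ are invariant and
$\Gamma$ is amenable, averaging makes the coupling invariant. Lyons and Schramm asked in 1997 whether an
invariant coupling can be found on every Cayley graph, see also Aldous and Lyons \cite[Question 2.4]{AL}.
This matters because the mass transport principle only applies to invariant objects.
Mester \cite{M} found a counterexample. He ended his paper by asking for a natural condition ensuring a
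positive answer, and showed that neither finite dependence nor uniform finite energy is one.
Particular models have been treated, such as determinantal measures on sofic groups by Lyons and Thom
\cite{LT} and processes with a decoupling property by Ray and Spinka \cite{RS}.

Theorem \ref{mono} gives conditions which are both necessary and sufficient, and which only involve laws
and functions of a single configuration. Condition (b) is a Russo-type formula along some interpolation.
Condition (c) is Strassen's test, applied to Hamiltonians instead of functions: it implies
$\mu(\varphi)\le\nu(\varphi)$ as soon as $\sum_\gamma\varphi\circ\gamma$ is increasing, even if $\varphi$ is not.
Corollary \ref{RS} answers the question ``is $p_{\mathrm{inv}}\ge p_*$?'' of \cite[Section 5.3]{RS}.
It could also be proved by revealing the sites in a random order; we include it because it shows how (b)
is used with rates having no continuity at all. The more general question on Holley domination
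raised at the same place is not settled here.

In the amenable setting, $\bar d(\mu,\nu)$ is the supremum of $\nu(\varphi)-\mu(\varphi)$ over all $\varphi$
whose single-site oscillations sum to at most $1$. This was recently obtained by Chazottes, Collet and
Redig \cite{CCR}, Climenhaga and Kumari \cite{CK} and Austin \cite[Proposition 4.1]{Au}.
It is false on general groups. For Mester's pair, the non-invariant monotone coupling bounds this
supremum by $\nu(x_o)-\mu(x_o)$, while $\bar d(\mu,\nu)$ is strictly larger, since an optimal invariant
coupling would otherwise be monotone. Theorem \ref{KR} provides a formula valid on all groups. It differs
from the general duality for constrained transport of Zaev \cite{Z}, in which the invariance constraint
produces multipliers depending on both configurations.

The quadratic distance of Corollary \ref{BB} was studied by R\"uschendorf and Sei \cite{RSe} and, on
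lattices, by Herry and Lebl\'e \cite{HL}. Huesmann and M\"uller \cite{HM} proved a formula of
Benamou-Brenier type for stationary random measures on $\R^d$. We know of no earlier such formula for a
nonamenable group.

Without (iii), Theorem \ref{main} is a superposition principle of a familiar kind. We refer to
Echeverr\'ia \cite{Ec} and Kurtz and Stockbridge \cite{KS} for general generators, to Figalli \cite{Fi} for
diffusions, to Fournier and Xu \cite{FX} and R\"ockner, Xie and Zhang \cite{RXZ} for jumps, and to
Trevisan \cite{T} for diffusions in $\R^\infty$. The last result is used by Lacker and Zhang \cite{LZ} to
construct interacting diffusions on regular trees whose law at each fixed time is invariant.
Invariance of the law of the whole path is automatic if the martingale problem is well-posed, and can be
obtained by averaging if $\Gamma$ is amenable. In general, one only has a convex set of solutions on which
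$\Gamma$ acts, and Mester's example is a natural set of this kind with no fixed point.

\subsection{Strategy of the proof and plan of the paper}

I. In Section \ref{sec:reg}, we discretize time with an implicit scheme and add an independent noise at each site.
The regularized operator is the sum of a derivation and of a term controlled by a Dirichlet form.
It thus satisfies a sector condition, for a Hilbert norm on which $\Gamma$ acts unitarily.

II. In Section \ref{sec:eps}, we build an invariant coupling for one time step. By duality, this amounts to a
convex minimization problem, whose unknown $p$ is the Lagrange multiplier of the invariance constraint.
We would like to use the minimizer in a test function, but it is neither local nor smooth.
The iterates $p_j$ of the gradient descent are local and smooth, and using them creates an error
$\E[e_j\cdot Lp_j]$, where $e_j$ is the gradient at $p_j$. The number of sites involved in $p_j$ may grow
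much faster than $e_j$ decays. The main observation is that the linearized descent is a contraction in
\emph{every} unitary representation in play, and in particular for the norm found in I. This shows that the
error tends to $0$, and replaces F{\o}lner sets.

III. In Section \ref{sec:conc}, we chain these couplings and let the time step tend to $0$.

IV. In Section \ref{sec:coup}, we prove Theorems \ref{mono} and \ref{KR} and the two corollaries.

Several ingredients are borrowed. Building one implicit step from the Hahn-Banach theorem and convex test
functions is Echeverr\'ia's method, as presented by Ethier and Kurtz \cite[Theorem 4.9.17]{EK}.
Convolving a solution to gain regularity, and approximating rough coefficients in $L^1$ of the known
marginals, are Figalli's techniques \cite{Fi}, carried over to jump operators in \cite{FX}.
The smoothing of a maximum is Nesterov's \cite{N}, and the convergence of the derivatives of the iterates
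is the fibre contraction argument of Hirsch and Pugh \cite{HP}. Solving convex programs on graphs by local
iterations is common in distributed computing, see \cite{KMW,RT}.

The method has two limitations. It needs square integrable coefficients, whereas integrable ones are
enough for the usual superposition principles. We do not know whether Theorem \ref{main} holds in $L^1$,
nor, for a related reason, whether the supremum in Theorem \ref{KR} can be restricted to those $\varphi$
with $\Delta\varphi=0$. Also, we do not allow a noise acting on infinitely many sites at once.

\subsection{Convention}

We write $L\varphi(t,x)=L_t\varphi(x)$. The following elementary facts are proved in the appendix.

\begin{rem}\label{easy}
(i) If $\varphi\in\cD$ depends on the coordinates in a finite set $F$, then
$|L\varphi|\le C_F\|\varphi\|_{C^2}\sum_{A\cap F\ne\emptyset}\kappa_A$. If moreover $\varphi_n\in\cD$ depend on
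the same coordinates, are bounded in $C^2$, and coincide with $\varphi$ on any given bounded subset of
$\R^F$ for $n$ large, then $L\varphi_n\to L\varphi$ in $L^1(f_t(dx)dt)$.

(ii) It suffices to prove Theorem \ref{main} when $\Gamma$ is countable and the equation is posed on
$\R_+$, with $L_t=0$ for large $t$ and
\begin{equation}\label{L2}
\int_0^\infty\int\kappa_A(t,x)^2f_t(dx)dt<\infty\quad\text{for all }A\in\cB.
\end{equation}
\end{rem}

In Sections \ref{sec:reg} to \ref{sec:conc}, we work in the setting of (ii). We put $\bar E=\R_+\times E$,
on which $\Gamma$ acts through the second factor.

\section{Regularization}\label{sec:reg}

We fix a time step $h>0$. For $k\ge1$, let $g_k$ be the density of the sum of $k$ independent exponential
variables with mean $h$. We define invariant probability measures on $\bar E$ by
$m_0=\delta_0\otimes f_0$ and $m_k(dt,dx)=g_k(t)f_t(dx)dt$.

\begin{lem}\label{time}
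We have $h\sum_{k\ge1}m_k=f_t(dx)dt$, and $m_{k-1}(\varphi)=m_k(\varphi-hL\varphi)$ for all $k\ge1$ and $\varphi\in\cD$.
\end{lem}

\begin{proof}
The sum $\sum_{k\geq 1}g_k$ is the intensity $1/h$ of a Poisson process. The function $u(t)=f_t(\varphi)$ is
absolutely continuous, with integrable derivative $u'(t)=f_t(L_t\varphi)$. If $\theta$ is exponential with
mean $h$, then $\E[u(s+\theta)]=u(s)+\int_0^\infty u'(s+r)e^{-r/h}dr=u(s)+h\E[u'(s+\theta)]$.
We integrate in $s$ against the first marginal of $m_{k-1}$.
\end{proof}

Until the end of Section \ref{sec:eps}, $k\ge1$ is fixed. Since $hm_k\le f_t(dx)dt$, each $\kappa_A$
belongs to $L^2(m_k)$ and Assumption \ref{assu}-(ii) holds $m_k$-a.e.

For an integer $R\ge3$, let $\cD_R$ be the space of those $\varphi\in\cD$ which are $R$-periodic in each
coordinate. Periodicity will take care of the large jumps. We consider a smooth positive probability
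density $\rho$ on $\TT=\R/R\mathbb Z$ and we endow $\Omega=\bar E\times\TT^V$, whose points are written
$(t,x,n)$, with the two invariant probability measures
\[
\PP_-=m_{k-1}\otimes\rho^{\otimes V}\quad\text{and}\quad\PP=m_k\otimes\rho^{\otimes V}.
\]
Under the corresponding expectations $\E_-$ and $\E$, an element $\varphi$ of $\cD_R$ always stands for the
random variable $\varphi(x+n)$. We set $L^\rho\varphi(t,x,n)=L_t[\varphi(\cdot+n)](x)$, which lies in $L^2(\PP)$.

\begin{lem}\label{basic}
Let $\varphi\in\cD_R$, $\psi\in(\cD_R)^N$, $\gamma\in\Gamma$ and let $F:\R^N\to\R$ be smooth and convex. Then

(i) $\E_-[\varphi]=\E[\varphi-hL^\rho\varphi]$,

(ii) $L^\rho(\varphi\circ\gamma)=(L^\rho\varphi)\circ\gamma$, $\PP$-a.s.,

(iii) $F(\psi)\in\cD_R$ and $L^\rho F(\psi)\ge\nabla F(\psi)\cdot L^\rho\psi$, $\PP$-a.s.
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{time} to $\varphi(\cdot+n)$ and integrate in $n$. Point (ii) follows from
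Assumption \ref{assu}-(ii). In (iii), the first order terms on both sides agree. The second order and jump
terms are ordered because $\nabla^2F\ge0$ and $F(\zeta')-F(\zeta)\ge\nabla F(\zeta)\cdot(\zeta'-\zeta)$.
\end{proof}

We add to $V$ a point $*$ fixed by $\Gamma$, and call $\cH$ the real $L^2$ space of $\Omega\times(V\cup\{*\})$
for the product of $\PP$ and the counting measure. The map $\eta\mapsto\eta\circ\gamma$, where
$(\eta\circ\gamma)(\omega,v)=\eta(\gamma\omega,\gamma v)$, is unitary on $\cH$, and bounded functions on
$\Omega$ act on $\cH$ by multiplication. The next lemma is the reason for adding the noise.

\begin{lem}\label{sector}
There is a linear map $\partial:\cD_R\to\cH$ such that

(i) $\partial(\varphi\circ\gamma)=(\partial\varphi)\circ\gamma$ for $\varphi\in\cD_R$ and $\gamma\in\Gamma$,

(ii) $\partial F(\psi)=\nabla F(\psi)\cdot\partial\psi$ for $\psi\in(\cD_R)^N$ and $F\in C^\infty(\R^N)$,

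(iii) $|\E[uL^\rho\varphi]|\le(\|u\|_{L^2(\PP)}+\|\partial u\|_\cH)\|\partial\varphi\|_\cH$ for $u,\varphi\in\cD_R$.
\end{lem}

\begin{proof}
We fix a block $A$ and freeze $t$, $x$ and the coordinates of $n$ outside $A$. We regard $u$ and $\varphi$
as functions of $n\in\TT^A$, whose density is $r(n)=\prod_{v\in A}\rho(n_v)$, and we write $(b,a,K)$ for
$(b^A,a^A,K^A)(t,x)$. Below, $C$ depends only on $|A|$, $R$ and $\rho$.

For $z\in\R^A$, let $\bar z$ be its representative modulo $R$ in $[-R/2,R/2)^A$. We have $\bar z=z$ when
$|z|\le1$, and $|\bar z|\le C(1\land|z|)$. By periodicity, the contribution of $A$ to $L^\rho\varphi$ is
\[
\ell\varphi(n)=b\cdot\nabla\varphi(n)+\frac12\Tr(a\nabla^2\varphi(n))
+\int\!\!\int_0^1\bar z\cdot[\nabla\varphi(n+s\bar z)-\ind_{\{|z|\le1\}}\nabla\varphi(n)]\,ds\,K(dz).
\]
Hence, for $g$ smooth on $\TT^A$, $\int g\,\ell\varphi\,dn=\int Mg\cdot\nabla\varphi\,dn$, where
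\[
Mg(n)=g(n)b-\frac12a\nabla g(n)+\int\!\!\int_0^1[g(n-s\bar z)-\ind_{\{|z|\le1\}}g(n)]\,\bar z\,ds\,K(dz).
\]
We put $w^A=(Mr)/r$. Since $r$ is smooth and bounded below, $|w^A|\le C\kappa_A$. Next,
\[
M(ur)-uMr=-\frac r2\,a\nabla u+\int\!\!\int_0^1r(\cdot-s\bar z)[u(\cdot-s\bar z)-u]\,\bar z\,ds\,K(dz).
\]
As $\|u(\cdot-s\bar z)-u\|_{L^2(dn)}\le|\bar z|\,\|\nabla u\|_{L^2(dn)}$, the $L^2(dn)$ norm of this
expression is at most $C\kappa_A\|\nabla u\|_{L^2(dn)}$. Using once more that $r$ is bounded below, we find
a constant $C_{|A|}$ such that
\begin{equation}\label{block}
\Big|\int u\,(\ell\varphi-w^A\cdot\nabla\varphi)\,r\,dn\Big|
\le C_{|A|}\kappa_A\Big(\int|\nabla u|^2r\,dn\Big)^{1/2}\Big(\int|\nabla\varphi|^2r\,dn\Big)^{1/2}.
\end{equation}

We now regard $w^A$ as a function on $\Omega$ and define
\[
\partial\varphi(\cdot,*)=\sum_{A\in\cB}w^A\cdot\nabla_A\varphi,\qquad
\partial\varphi(\cdot,v)=\Big(\sum_{A\ni v}C_{|A|}\kappa_A\Big)^{1/2}\partial_v\varphi\quad(v\in V).
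\]
Only finitely many terms are nonzero and $\kappa_A\in L^2(\PP)$, so that $\partial\varphi\in\cH$. The formula
for $w^A$ does not depend on the labeling of $A$, whence (i). Point (ii) is the chain rule.
Integrating \eqref{block} in the frozen variables, summing over $A$ and using the Cauchy-Schwarz inequality, we get
$|\E[uL^\rho\varphi]-\E[u\,\partial\varphi(\cdot,*)]|\le\|\partial u\|_\cH\|\partial\varphi\|_\cH$, which implies (iii).
\end{proof}

\section{Study of the regularized equation}\label{sec:eps}

We call \emph{convolution} an operator of the form $Bp=\sum_\gamma B_\gamma\,(p\circ\gamma)$, where the
$B_\gamma$ are real $N\times N'$ matrices, only finitely many of them being nonzero. It acts on
$\R^{N'}$-valued functions on any $\Gamma$-space. In $L^2$ of any invariant measure, its norm is at most
$\beta=\sum_\gamma|B_\gamma|$ and its adjoint is the convolution $B^*q=\sum_\gamma B_\gamma^{\top}(q\circ\gamma^{-1})$.

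\begin{prop}\label{core}
Let $B$ be a convolution and let $G:\bar E\to\R^N$ be measurable, with finite range $\cG$, and such that $B^*G=0$.
For any $R\geq 3$ and $\xi\in(\cD_R)^N$, there is a measurable $q:\bar E\to\conv\cG$ such that $B^*q=0$ $m_k$-a.e. and
\[
\int q\cdot(\xi-hL\xi)\,dm_k\ge\int G\cdot\xi\,dm_{k-1}.
\]
\end{prop}

\begin{proof}
We fix $\rho$ as in Section \ref{sec:reg} and $\delta\in(0,1)$. The function
$\Lambda(\zeta)=\delta\log\sum_{g\in\cG}e^{\zeta\cdot g/\delta}$ is smooth on $\R^N$ and satisfies, for some $\lambda>0$,
\begin{equation}\label{Lam}
\nabla\Lambda\in\conv\cG,\qquad0\le\nabla^2\Lambda\le\lambda I,\qquad
\max_{g\in\cG}\zeta\cdot g\le\Lambda(\zeta)\le\zeta\cdot\nabla\Lambda(\zeta)+\delta\log|\cG|.
\end{equation}
Indeed $\nabla\Lambda$, $\delta\nabla^2\Lambda$ and $(\Lambda-\zeta\cdot\nabla\Lambda)/\delta$ are the mean,
covariance and entropy of the probability measure on $\cG$ proportional to $e^{\zeta\cdot g/\delta}$.
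We put $\tau=1/(\delta+\lambda\beta^2)$, $p_0=0$ and, for $j\ge0$,
\[
q_j=\nabla\Lambda(\xi+Bp_j),\qquad e_j=B^*q_j+\delta p_j,\qquad p_{j+1}=p_j-\tau e_j.
\]
All the components of these functions belong to $\cD_R$.

{\it Step 1.} We show that $p_j$ converges and that $e_j\to0$, in $L^2(\PP)$ and $\PP$-a.s.
If $H$ is a measurable field of symmetric matrices on $\Omega$ with $0\le H\le\lambda I$, the operator
\[
Q_H=(1-\tau\delta)I-\tau B^*HB
\]
is self-adjoint, with spectrum in $[0,1-\tau\delta]$, both on $L^2(\PP)^{N'}$ and on $\cH^{N'}$.
We have $p_{j+2}-p_{j+1}=Q_H(p_{j+1}-p_j)$, with $H$ the mean of $\nabla^2\Lambda$ on the segment from
$\xi+Bp_j$ to $\xi+Bp_{j+1}$. Thus $\|e_j\|_{L^2(\PP)}$ decays geometrically, which proves the claim.
We call $p^\delta$ the limit of $p_j$. Since $\PP$ is invariant, $q_j\to q^\delta:=\nabla\Lambda(\xi+Bp^\delta)$
a.s. and boundedly, and $B^*q^\delta=-\delta p^\delta$.

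{\it Step 2.} We show that $\E[e_j\cdot L^\rho p_j]\to0$. The matrices $H_j=\nabla^2\Lambda(\xi+Bp_j)$ converge
a.s. and boundedly to $H_\infty=\nabla^2\Lambda(\xi+Bp^\delta)$. By Lemma \ref{sector}-(i)-(ii),
\[
\partial p_{j+1}=Q_{H_j}\partial p_j-\tau B^*H_j\partial\xi.
\]
Let $\eta\in\cH^{N'}$ be the unique solution to $\eta=Q_{H_\infty}\eta-\tau B^*H_\infty\partial\xi$. Subtracting, we find
\[
\|\partial p_{j+1}-\eta\|_\cH\le(1-\tau\delta)\|\partial p_j-\eta\|_\cH
+\tau\beta\|(H_j-H_\infty)(B\eta+\partial\xi)\|_\cH.
\]
The last term tends to $0$ by dominated convergence, so that $\partial p_j\to\eta$. In particular, $\partial p_j$ is
bounded and $\partial e_j=(\partial p_j-\partial p_{j+1})/\tau\to0$. The claim follows from Step 1 and
Lemma \ref{sector}-(iii), applied to each component.

{\it Step 3.} We apply Lemma \ref{basic}-(i) to $\Phi_j=\Lambda(\xi+Bp_j)+\frac\delta2|p_j|^2$.
We regard $G$ as the function $(t,x,n)\mapsto G(t,x)$ on $\Omega$. By \eqref{Lam}, since $B^*G=0$ and $\PP_-$ is invariant,
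\[
\E_-[\Phi_j]\ge\E_-[G\cdot(\xi+Bp_j)]=\E_-[G\cdot\xi].
\]
By \eqref{Lam} again and the invariance of $\PP$,
\[
\E[\Phi_j]\le\E[q_j\cdot\xi]+\E[e_j\cdot p_j]-\frac\delta2\E[|p_j|^2]+\delta\log|\cG|.
\]
By Lemma \ref{basic}-(ii)-(iii), $L^\rho\Phi_j\ge q_j\cdot(L^\rho\xi+BL^\rho p_j)+\delta p_j\cdot L^\rho p_j$, whence
\[
\E[L^\rho\Phi_j]\ge\E[q_j\cdot L^\rho\xi]+\E[e_j\cdot L^\rho p_j].
\]
We insert these three bounds in $\E_-[\Phi_j]=\E[\Phi_j-hL^\rho\Phi_j]$ and let $j\to\infty$. Steps 1 and 2 give
\begin{equation}\label{key}
\E_-[G\cdot\xi]+\frac\delta2\E[|p^\delta|^2]\le\E[q^\delta\cdot(\xi-hL^\rho\xi)]+\delta\log|\cG|.
\end{equation}

{\it Step 4.} We let $\delta\to0$. Since $q^\delta$ takes its values in $\conv\cG$, \eqref{key} shows that
$\delta\E[|p^\delta|^2]$ is bounded. Hence $B^*q^\delta=-\delta p^\delta\to0$ in $L^2(\PP)$. Any weak limit point
$q^\rho$ of $q^\delta$ takes its values in $\conv\cG$ and satisfies $B^*q^\rho=0$ and
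$\E_-[G\cdot\xi]\le\E[q^\rho\cdot(\xi-hL^\rho\xi)]$.

{\it Step 5.} We remove the noise. The function $\bar q^\rho(t,x)=\int q^\rho(t,x,n)\rho^{\otimes V}(dn)$ takes
its values in $\conv\cG$, and $B^*\bar q^\rho=0$ because $\rho^{\otimes V}$ is invariant. When $\rho$ tends weakly to
the Dirac mass at $0$, we have $\int\|\xi(\cdot+n)-\xi\|_{C^2}\,\rho^{\otimes V}(dn)\to0$.
By Remark \ref{easy}-(i) and since $q^\rho$ is uniformly bounded,
\[
\int G\cdot\xi\,dm_{k-1}\le\int\bar q^\rho\cdot(\xi-hL\xi)\,dm_k+o(1).
\]
We take for $q$ a weak limit point of $\bar q^\rho$ in $L^2(m_k)$.
\end{proof}

We can now build one step of the process.

\begin{prop}\label{step}
There is an invariant coupling $\pi_k$ of $m_{k-1}$ and $m_k$ such that, for all Borel $S\subset\bar E$ and all $\varphi\in\cD$,
\begin{equation}\label{res}
\int\ind_S(y)\big[(\varphi-hL\varphi)(y')-\varphi(y)\big]\pi_k(dy,dy')=0.
\end{equation}
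\end{prop}

\begin{proof}
Let $\cS$ be a countable invariant algebra generating the Borel sets of $\bar E$. The set $\cK_0$ of
families $(q_S)_{S\in\cS}$ of elements of $L^2(m_k)$ with $0\le q_S\le1$ is compact for the product of the weak
topologies. Let $\cK$ be the closed convex subset of $\cK_0$ defined by
\begin{equation}\label{cons}
q_{\bar E}=1,\qquad q_{S\cup S'}=q_S+q_{S'}\ \text{ if }S\cap S'=\emptyset,\qquad q_{\gamma S}\circ\gamma=q_S.
\end{equation}
We introduce the vector space $\cD_{\rm per}=\bigcup_{R\ge3}\cD_R$ and the continuous affine functions
\[
I_{S,\varphi}(q)=\int q_S\,(\varphi-hL\varphi)\,dm_k-\int_S\varphi\,dm_{k-1}.
\]

{\it Step 1.} For $S_1,\dots,S_l\in\cS$ and $\varphi_1,\dots,\varphi_l\in\cD_{\rm per}$, there is $q\in\cK$ with
$\sum_iI_{S_i,\varphi_i}(q)\ge0$. By linearity in $\varphi$, we may assume that the $S_i$ are distinct.
By compactness, it suffices to find $q\in\cK_0$ satisfying this inequality and a given finite number of
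the constraints \eqref{cons}. We complete $S_1,\dots,S_l$ into a list $S_1,\dots,S_N$ containing all the sets involved
in these constraints, and we put $G=(\ind_{S_1},\dots,\ind_{S_N})$ and $\xi=(\varphi_1,\dots,\varphi_l,0,\dots,0)$.
The constraints of the first two kinds hold at each point of the range $\cG$ of $G$, and thus on $\conv\cG$.
Those of the third kind can be written $B^*q=0$ for some convolution $B$, and $B^*G=0$ because
$\ind_{\gamma S}\circ\gamma=\ind_S$. Proposition \ref{core} provides $(q_{S_1},\dots,q_{S_N})$, and we set
$q_S=0$ for the other sets.

{\it Step 2.} The image of $\cK$ under $(I_{S_i,\varphi_i})_{i\le l}$ is a compact convex subset of $\R^l$.
By Step 1 applied to $c_1\varphi_1,\dots,c_l\varphi_l$, it meets $\{u:c\cdot u\ge0\}$ for each $c\in\R^l$.
It therefore contains $0$. By compactness again, there is $q\in\cK$ with $I_{S,\varphi}(q)=0$ for all $S\in\cS$
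and all $\varphi\in\cD_{\rm per}$.

{\it Step 3.} Choosing $\varphi=1$, we get $\int q_S\,dm_k=m_{k-1}(S)$. Hence $\ind_S\mapsto q_S$ extends to a
positive linear contraction from $L^1(m_{k-1})$ to $L^1(m_k)$, which defines $q_S$ for all Borel sets $S$.
The map $(S,S')\mapsto\int_{S'}q_S\,dm_k$ is nonnegative and is a measure in each argument. Since $\bar E$ is
Polish, it equals $\pi_k(S\times S')$ for some probability measure $\pi_k$, see \cite[Appendix 8]{EK}.
This is a coupling of $m_{k-1}$ and $m_k$, and it is invariant by \eqref{cons}. By Step 2, \eqref{res} holds
for $\varphi\in\cD_{\rm per}$ and $S\in\cS$, and thus for all Borel $S$.

Finally, let $\varphi\in\cD$ depend on the coordinates in $F$. Let $\chi$ be smooth, supported in
$(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. We apply \eqref{res} to the $R$-periodization of
$\varphi(x)\prod_{v\in F}\chi(x_v/R)$ and let $R\to\infty$, using Remark \ref{easy}-(i).
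\end{proof}

\section{Conclusion}\label{sec:conc}

Let $(\theta_k,Z_k)_{k\ge0}$ be the Markov chain in $\bar E$ whose states at times $k-1$ and $k$ have joint law $\pi_k$.
The law of a Markov chain is determined by those of its consecutive pairs, so the law of this one is invariant.
By Proposition \ref{step} and Lemma \ref{time},
\begin{gather}
\varphi(Z_k)-h\sum_{i=1}^kL\varphi(\theta_i,Z_i)\quad\text{is a martingale for all }\varphi\in\cD,\label{mart}\\
\E\Big[h\sum_{k\ge1}F(\theta_k,Z_k)\Big]=\int_0^\infty\int F(t,x)f_t(dx)dt\quad\text{for all measurable }F\ge0.\label{occ}
\end{gather}
In particular, these martingales are uniformly integrable. Since $\theta_k$ has density $g_k$, we also have
$\E[|\theta_k-kh|]\le h\sqrt k$. We set $X^h_t=Z_{\lfloor t/h\rfloor}$ and let $h\to0$ along a sequence.

\begin{lem}\label{tight}
The sequence $X^h$ is tight in $\mathbb D(\R_+,\R)^V$, endowed with the product of the Skorokhod topologies.
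\end{lem}

\begin{proof}
Let $\varphi\in\cD$ and put $F=|L(\varphi^2)|+2\|\varphi\|_\infty|L\varphi|$, which lies in $L^2(f_t(dx)dt)$ by
\eqref{L2}. For bounded stopping times $S\le S'\le S+\delta$, we expand the square and use \eqref{mart} for
$\varphi$ and $\varphi^2$, then the Cauchy-Schwarz inequality and \eqref{occ}, to get
\[
\E\big[(\varphi(X^h_{S'})-\varphi(X^h_S))^2\big]\le\E\Big[h\sum_{S<kh\le S'}F(\theta_k,Z_k)\Big]
\le\sqrt{\delta+h}\,\|F\|_{L^2(f_t(dx)dt)}.
\]
By the Aldous criterion \cite[Theorem VI.4.5]{JS}, $\varphi(X^h)$ is tight.

Next, let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Fix $v\in V$ and put
$\varphi_R(x)=\chi(x_v/R)$. Stopping \eqref{mart} when the coordinate $v$ leaves $[-2R,2R]$, we find
\[
\PP\Big(\sup_{t\ge0}|(X^h_t)_v|>2R\Big)\le f_0(\varphi_R)+\int_0^\infty f_t(|L_t\varphi_R|)dt.
\]
This bound does not depend on $h$, and tends to $0$ as $R\to\infty$ by Remark \ref{easy}-(i).
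Since some $\varphi\in\cD$ equals $x_v$ on $\{|x_v|\le2R\}$, each coordinate of $X^h$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Along a subsequence, $X^h$ converges in law to some c\`adl\`ag process $X$. Each $\gamma$ acts
continuously on $\mathbb D(\R_+,\R)^V$, which gives (iii). Let $\mathcal I$ be the set of times at which $X$ is a.s.
continuous. Its complement is at most countable.

For $\varphi\in\cD$, we have $\E[\varphi(X^h_t)]=\E[f_{\theta_{\lfloor t/h\rfloor}}(\varphi)]\to f_t(\varphi)$, because
$s\mapsto f_s(\varphi)$ is bounded and continuous. This proves (i) for $t\in\mathcal I$, and for all $t$ by right continuity.

To prove (ii), we fix $\varphi\in\cD$, some times $s_1\le\dots\le s_l\le s\le t$ in $\mathcal I$ and a continuous
$\Psi:E^l\to[-1,1]$. For a function $F$ on $\bar E$ and a path $\omega$, we put
\[
\Theta_F(\omega)=\Psi(\omega_{s_1},\dots,\omega_{s_l})\Big(\varphi(\omega_t)-\varphi(\omega_s)-\int_s^tF(r,\omega_r)dr\Big).
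\]
By right continuity, it is enough to show that $\E[\Theta_{L\varphi}(X)]=0$. Given $\e>0$, we choose
$F$ bounded and Lipschitz on $\bar E$, for some product metric, with $\|F-L\varphi\|_{L^1(f_t(dx)dt)}\le\e$.
By \eqref{mart} and \eqref{occ},
\[
\Big|\E\Big[\Psi(X^h_{s_1},\dots,X^h_{s_l})\Big(\varphi(X^h_t)-\varphi(X^h_s)
-h\sum_{s<kh\le t}F(\theta_k,Z_k)\Big)\Big]\Big|\le\e.
\]
Since $\E[|\theta_k-kh|]\le\sqrt{ht}$ for $kh\le t$, the difference between $h\sum_{s<kh\le t}F(\theta_k,Z_k)$ and
$\int_s^tF(r,X^h_r)dr$ tends to $0$ in $L^1$. The functional $\Theta_F$ is bounded and a.s. continuous at $X$, so that
$|\E[\Theta_F(X)]|\le\e$. By (i), $|\E[\Theta_F(X)]-\E[\Theta_{L\varphi}(X)]|\le\e$. We let $\e\to0$.
\end{proof}

\section{Couplings}\label{sec:coup}

We first relate invariant flows to invariant couplings.

\begin{lem}\label{fc}
Let $d$ be a cost on $\Sigma$.

(i) Given an invariant flow from $\mu$ to $\nu$, there is an invariant coupling $(X,Y)$ of $\mu$ and $\nu$ such that, for all $v$,
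\begin{equation}\label{cost}
\E[d(X_v,Y_v)]\le\int_0^1\int\sum_\sigma d(x_v,\sigma)c_{v,\sigma}(t,x)f_t(dx)dt.
\end{equation}

(ii) Given an invariant coupling $(X,Y)$ of $\mu$ and $\nu$, there is an invariant flow from $\mu$ to $\nu$
for which \eqref{cost} is an equality and $\|\sum_\sigma c_{v,\sigma}(t,\cdot)\|_{L^2(f_t)}\le(1-t)^{-1/2}$.
If $\Sigma=\{0,1\}$ and $X\le Y$, it is a birth flow.
\end{lem}

\begin{proof}
(i) Equation \eqref{spin} has the form \eqref{PDE}: the blocks are the singletons, $a^{\{v\}}=0$,
$K^{\{v\}}=\sum_{\sigma\ne x_v}c_{v,\sigma}\delta_{\sigma-x_v}$ and $b^{\{v\}}=\int_{|z|\le1}zK^{\{v\}}(dz)$, all
coefficients being $0$ outside $\Sigma^V$. Let $X$ and $Y$ be the values at times $0$ and $1$ of the process given by
Theorem \ref{main}. For $\sigma'\in\Sigma$, take $\varphi\in\cD$ equal to $d(\sigma',x_v)$ on $\Sigma^V$. By the
triangle inequality, $L\varphi\le\sum_\sigma d(x_v,\sigma)c_{v,\sigma}$ on $\Sigma^V$. We write the martingale
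property on the event $\{X_v=\sigma'\}$ and sum over $\sigma'$.

(ii) Let $(U_v)_{v\in V}$ be i.i.d., uniform on $[0,1]$ and independent of $(X,Y)$. Let $Z^t_v=Y_v$ if $U_v\le t$ and
$Z^t_v=X_v$ otherwise, and let $f_t$ be the law of $Z^t$. For $\varphi$ local, $f_t(\varphi)$ is a polynomial in $t$ and
\begin{equation}\label{russo}
\frac d{dt}f_t(\varphi)=\sum_v\E\big[\varphi((Z^t)^{v,Y_v})-\varphi((Z^t)^{v,X_v})\big].
\end{equation}
The variable in the $v$-th expectation is independent of $U_v$, so we may multiply it by $(1-t)^{-1}\ind_{\{U_v>t\}}$.
This gives \eqref{spin} with a jointly measurable version of
\[
c_{v,\sigma}(t,x)=\frac{\ind_{\{\sigma\ne x_v\}}}{1-t}\,\PP(U_v>t,\,Y_v=\sigma\,|\,Z^t=x).
\]
These rates have the required symmetry because $(X,Y,U)$ is invariant. The $L^2$ bound follows from
Jensen's inequality. The other two claims hold because $Z^t_v=X_v$ on $\{U_v>t\}$.
\end{proof}

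When $V=\Gamma$, the change of variables $x\mapsto vx$ shows that, for $m$ invariant, $c\in L^1(m)$ and $\varphi$ local,
\begin{equation}\label{mtp}
\sum_{v\in\Gamma}\int c(v^{-1}x)[\varphi(x^{v,\sigma})-\varphi(x)]m(dx)=\int c\,D_\sigma\varphi\,dm.
\end{equation}
Any invariant flow from $\mu$ to $\nu$ therefore satisfies
\begin{equation}\label{root}
\nu(\varphi)-\mu(\varphi)=\int_0^1\int\sum_\sigma c_{o,\sigma}\,D_\sigma\varphi\,df_t\,dt.
\end{equation}

\begin{proof}[Proof of Theorem \ref{KR}]
We call $\alpha$ the supremum in the statement.

{\it Step 1.} We apply Lemma \ref{fc}-(ii) to an optimal coupling and insert
$D_\sigma\varphi\le d(x_o,\sigma)+\Delta\varphi$ in \eqref{root}. Since $\int_0^1(1-t)^{-1/2}dt=2$, we get
$\nu(\varphi)-\mu(\varphi)\le\cT(\mu,\nu)+2\ninv{\Delta\varphi}$. Thus $\alpha\le\cT(\mu,\nu)$.

{\it Step 2.} Let $\cJ$ be the set of pairs $(m,J)$, where $m$ is an invariant probability measure and
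$J=(J_\sigma)_{\sigma\in\Sigma}$ is a family of nonnegative measures on $\Sigma^\Gamma$ such that
$\sum_\sigma J_\sigma(\psi)\le2\,m(\psi^2)^{1/2}$ for all continuous $\psi\ge0$. This set is convex and weakly
compact. By the Riesz theorem, the constraint means that $J_\sigma=c_\sigma m$ with
$\|\sum_\sigma c_\sigma\|_{L^2(m)}\le2$. Consequently,
\[
2\ninv{\Delta\varphi}=\max_{(m,J)\in\cJ}\sum_\sigma\int[D_\sigma\varphi(x)-d(x_o,\sigma)]J_\sigma(dx).
\]
The expression in braces below is affine in $\varphi$, and affine and continuous on $\cJ$. The minimax theorem \cite{Si} gives
\[
\alpha=\min_{(m,J)\in\cJ}\ \sup_{\varphi\ \mathrm{local}}\Big\{\nu(\varphi)-\mu(\varphi)-\sum_\sigma J_\sigma(D_\sigma\varphi)
+\sum_\sigma\int d(x_o,\sigma)J_\sigma(dx)\Big\}.
\]
As $\alpha$ is finite, a minimizer satisfies $\nu(\varphi)-\mu(\varphi)=\sum_\sigma\int c_\sigma D_\sigma\varphi\,dm$ for all
local $\varphi$, and $\sum_\sigma\int d(x_o,\sigma)c_\sigma\,dm=\alpha$.

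{\it Step 3.} We set $f_t=(m+(1-t)\mu+t\nu)/2$. Let $r_t\in[0,1]$ be a jointly measurable density of $m/2$ with
respect to $f_t$, and let $c_{v,\sigma}(t,x)=(r_tc_\sigma)(v^{-1}x)$. Then
$\int c_{v,\sigma}^2df_t\le\frac12\int c_\sigma^2dm\le2$. By \eqref{mtp} and Step 2, this is an invariant flow from
$(m+\mu)/2$ to $(m+\nu)/2$, for which the right-hand side of \eqref{cost} is $\alpha/2$. We extend $\cT$ by
homogeneity to pairs of finite invariant measures with the same mass. Lemma \ref{fc}-(i) yields
$\cT(m+\mu,m+\nu)\le\alpha$.

{\it Step 4.} We get rid of $m$. Adding the same invariant measure to both arguments does not increase $\cT$.
Moreover $\cT$ satisfies the triangle inequality, because the conditionally independent gluing of two invariant
couplings is invariant. Replacing the copies of $\mu$ by $\nu$ one at a time, we obtain
$\cT(m+l\mu,m+l\nu)\le l\alpha$ for all $l\ge1$. We divide by $l+1$ and let $l\to\infty$. A weak limit point of the
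corresponding couplings is an invariant coupling of $\mu$ and $\nu$ with cost at most $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
We use the cost $d(\sigma,\sigma')=(\sigma-\sigma')_+$. The equivalence of (a) and (b) is Lemma \ref{fc}, since the
right-hand side of \eqref{cost} vanishes for a birth flow. Assume now $V=\Gamma$. If (a) holds, \eqref{root}
applied to the birth flow of Lemma \ref{fc}-(ii) gives $\nu(\varphi)-\mu(\varphi)\ge-2\ninv{(D_1\varphi)_-}$, which is (c).
If (c) holds, we apply it to $-\varphi$ and find
$\nu(\varphi)-\mu(\varphi)\le2\ninv{(D_1\varphi)_+}\le2\ninv{\Delta\varphi}$. By Theorem \ref{KR}, $\cT(\mu,\nu)=0$, which is (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{BB}]
Given an invariant coupling $(X,Y)$, let $f_t$ be the law of $Z^t=(1-t)X+tY$ and let
$b^{\{v\}}(t,x)=\E[Y_v-X_v\,|\,Z^t=x]$. This is an admissible solution, whose action is at most
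$\E[|X_o-Y_o|^2]$ by Jensen's inequality.

Conversely, given an admissible solution, let $(X_t)_{t\in[0,1]}$ be the process of Theorem \ref{main}.
For $\varphi\in\cD$, the martingale $\varphi(X_t)-\int_0^tL_s\varphi(X_s)ds$ is square integrable, with predictable bracket
$\int_0^t(L_s(\varphi^2)-2\varphi L_s\varphi)(X_s)ds=0$. It is thus constant. Taking $\varphi=x_o$ on $\{|x_o|\le R\}$
and letting $R\to\infty$, we get $(X_1)_o-(X_0)_o=\int_0^1b^{\{o\}}(t,X_t)dt$. By the Cauchy-Schwarz inequality, the
cost of the invariant coupling $(X_0,X_1)$ is at most the action.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RS}]
We may assume $p<1$. Let $X$ be a Bernoulli$(p)$ percolation independent of $Y$, and define $Z^t$ and $f_t$ as in
the proof of Lemma \ref{fc}-(ii). We put $\eta_v(t,x)=\PP(Y_v=1\,|\,Z^t_u=x_u,\,u\ne v)$, which is a.s. at
least $p$ by assumption. By \eqref{russo},
\[
\frac d{dt}f_t(\varphi)=\sum_v\int(\eta_v(t,x)-p)[\varphi(x^{v,1})-\varphi(x^{v,0})]f_t(dx).
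\]
Under $f_t$, the conditional probability that $x_v=0$ given the other coordinates is
$\zeta_v=(1-t)(1-p)+t(1-\eta_v)$. Hence \eqref{spin} holds with $c_{v,0}=0$ and
$c_{v,1}=\ind_{\{x_v=0\}}(\eta_v-p)/\zeta_v$. These rates have the required symmetry, and
$\int c_{v,1}^2df_t=\int(\eta_v-p)^2\zeta_v^{-1}df_t\le1/(1-t)$. We have built an invariant birth flow,
and Theorem \ref{mono} applies.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Remark \ref{easy}]
(i) Only the finitely many blocks meeting $F$ contribute to \eqref{gen}, and the bound follows from
Taylor's formula. Fix $(t,x)$ at which their $\kappa_A$ are finite, and $r>1$. For $n$ large, $\varphi_n-\varphi$ vanishes on
the ball of $\R^F$ with radius $r$ centered at $(x_v)_{v\in F}$, so that
$|L(\varphi_n-\varphi)(t,x)|\le\|\varphi_n-\varphi\|_\infty\sum_{A\cap F\ne\emptyset}K^A(t,x,\{|z|\ge r\})$.
Letting $r\to\infty$, we see that $L\varphi_n\to L\varphi$ a.e., and we conclude by dominated convergence.

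(ii) There are countably many maps from a finite subset of $V$ to $V$. We can thus find a countable subgroup
$\Gamma'$ such that each $\gamma\in\Gamma$ agrees, on each finite subset of $V$, with some element of $\Gamma'$.
A $\Gamma'$-invariant law on paths is then $\Gamma$-invariant, being determined by its restrictions to finite sets of sites.

Since $\cB$ is countable, there are $\e_A>0$ such that $\lambda(t)=1+\sum_A\e_A\|\kappa_A(t,\cdot)\|_{L^2(f_t)}$ is
integrable on $[0,T]$. The map $s(t)=\int_0^t\lambda(r)dr$ and its inverse are absolutely continuous.
The family $\tilde f_{s(t)}=f_t$ is a weak solution on $[0,s(T)]$ for the operator $\tilde L_{s(t)}=L_t/\lambda(t)$.
Assumption \ref{assu} still holds, and now $\|\tilde\kappa_A(s,\cdot)\|_{L^2(\tilde f_s)}\le1/\e_A$ for a.e. $s$.
If $\tilde X$ satisfies the conclusions of Theorem \ref{main} for $(\tilde f,\tilde L)$, then
$X_t=\tilde X_{s(t)}$ satisfies them for $(f,L)$. Finally, we set $\tilde f_s=f_T$ and $\tilde L_s=0$ for $s>s(T)$.
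\end{proof}

\end{document}
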